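\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\br}{\mathbf R}
\newcommand{\bz}{\mathbf Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\st}{\Sigma_2}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Non-solvability for subprincipal type]{A short proof of
non-solvability for operators of subprincipal type}
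\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $P\in\Psi^m_{cl}(X)$ be a properly supported classical
pseudodifferential operator with principal symbol $p$ on a smooth
manifold $X$ of dimension $n$. This paper concerns obstructions to
solving
\[
Pu=v
\]
near a compact set, or microlocally in the sense of
Definition~\ref{solvdef}.

When $P$ is of principal type, local solvability is governed by condition
$(\Psi)$ of Nirenberg and Treves~\cite{NT}: there is no smooth $a\ne0$ for
which $\im ap$ passes from negative to positive values along an oriented
null bicharacteristic of $\re ap$. Its necessity in general is due to
Moyer~\cite{Mo} and H\"ormander~\cite{Ho81}, and its sufficiency to
Dencker~\cite{De06}.

When $p$ vanishes to second order on an involutive manifold $\st$, the
subprincipal symbol $p_s$ enters. For real $p$, obstructions coming from
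sign changes of $\im p_s$ along the leaves of $\st$ were found by
Popivanov~\cite{Po}, Wenston~\cite{We}, and Mendoza and
Uhlmann~\cite{MU}, among others. Dencker~\cite{De17} found an obstruction
transversal to the leaves, with $p$ allowed to be complex: under the
hypotheses recalled in Section~\ref{results}, $P$ is not solvable if $p_s$
violates $(\Psi)$ on $\st$. Necessary conditions for a blowup of $p+p_s$
were later given in~\cite{De18}, and sufficient conditions in~\cite{De24}.

The proof in~\cite{De17} adapts the construction of Moyer and H\"ormander.
After an application of the Malgrange preparation theorem and a reduction
to minimal bicharacteristics, it solves a complex eikonal equation to high
order. The center of the approximate solution then leaves the original
curve, so the sign change has to be recovered along a new one. Finally a
doubly indexed hierarchy of transport equations is solved.

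In the present paper we prove the theorem of~\cite{De17} without any of
these steps. We freeze the whole symbol on a straight segment and treat
$P^*$ as a small perturbation of an ordinary differential operator
$D_t+\beta(t)$. The approximate solution is a finite Neumann series. The
new point is the choice of the segment when the sign change is of infinite
order (Lemma~\ref{select}). On each line parallel to the $t$ axis there is
an interval where the imaginary part of the symbol falls from $\kappa$ to
$-\kappa$. By the pigeonhole principle many lines have nearly the same
interval. The Remez inequality for quadratic polynomials then makes the
symbol small on a tube wide enough to carry a wave packet. The argument
also reproves the theorem of Moyer and H\"ormander, see
Remark~\ref{psirem}.

Several ideas are borrowed. From~\cite{De17} we take the general shape of
the normal form, the localization along the leaves by the amplitude at a
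scale which is a small power of the wave length, and the use of Taylor
polynomials to bound derivatives of a small function. The passage to a
nearby zero of constant order is a classical device, also used there, and
the treatment of finite order sign changes by scaling goes back at least
to~\cite{NT}. Linear phases and integrating factors are used for
semiclassical models with double characteristics in~\cite{Bo}. For the
link between solvability and semiclassical quasimodes see~\cite{Zw01}
and~\cite{DSZ}. Lemma~\ref{remez} is a crude form of the inequalities of
Remez, Brudnyi and Ganzburg~\cite{BG}, and Yomdin~\cite{Yo}; we include its
short proof. Apart from Darboux' theorem and the basic semiclassical
calculus, the proof quotes only the standard a priori
estimate~\eqref{apriori}.

\section{Statement of results}\label{results}

We assume throughout that $p$ vanishes to at least second order on an
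involutive manifold $\st\subset T^*X\setminus0$. The tangent spaces of the
leaves of $\st$ are denoted by $TL$, so $TL$ is the symplectic orthogonal
of $T\st$. We let $P$ act on half densities, which makes
\[
p_s=p_{m-1}+\frac i2\sum_j\partial_{x_j}\partial_{\xi_j}p
\]
a function on $T^*X\setminus0$. The corresponding symbols of $P^*$ are
$\ol p$ and $\ol p_s$. The variation of $p_s$ along the leaves will be
restricted by
\begin{equation}\label{cond1}
\bigl|dp_s|_{TL}\bigr|\le C|p_s|\qquad\text{on }\st .
\end{equation}

By a \emph{section} we mean a submanifold $S\subset\st$ with
$TS\oplus TL=T\st$. It is symplectic, and its tangent spaces represent the
symplectic quotient $T\st/TL$.

\begin{defn}\label{bichar}
Let $0\ne a\in C^\infty$. A \emph{subprincipal semibicharacteristic} is a
compact arc $\Gamma$ in a section $S$, on which $\re ap_s=0$, and which is
a nonconstant integral curve of the Hamilton field of $\re ap_s|_S$. If
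$p_s$ vanishes on a subarc, that subarc is understood to be an integral
curve of $H_{\re ap_s}$ itself. Condition $\operatorname{Sub}(\Psi)$
\emph{fails} on $\Gamma$ if $\im ap_s$ is negative at some point of
$\Gamma$ and positive at a later one.
\end{defn}

In~\cite{De17} the curve $\Gamma$ is a flow-out of $H_{\re ap_s}$ in $\st$,
transversal to the leaves. Such an arc satisfies Definition~\ref{bichar}
with any section through it. The definition also admits curves which
follow this field only modulo $TL$ where $p_s\ne0$; compare
Remark~\ref{liftrem}.

Unless the sign change takes place at a zero of finite order of
$\im ap_s|_\Gamma$, a second hypothesis is needed. It is that for some
$0<\varepsilon\le1$ and some smooth $a_1\ne0$ with
$d\re a_1p_s|_{T\st}\ne0$,
\begin{equation}\label{cond2}
\mn{\hess p}+|dp_s\wedge d\ol p_s|\le C|p_s|^\varepsilon
\qquad\text{on }\st\cap\{\re a_1p_s=0\}.
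\end{equation}
As in~\cite[Remark~3.1]{De17}, the differentials are taken in $T^*X$.

\begin{defn}\label{solvdef}
$P$ is \emph{microlocally solvable} at a compact set
$\Gamma\subset T^*X\setminus0$ if, for some integer $N_0$, each
$v\in H^{loc}_{(N_0)}(X)$ admits a distribution $u$ with $\wf(Pu-v)$
disjoint from $\Gamma$.
\end{defn}

\begin{thm}[{Dencker~\cite[Theorem~2.7]{De17}}]\label{main}
Let the principal symbol of $P\in\Psi^m_{cl}(X)$ vanish to at least second
order on the involutive manifold $\st$. Suppose that
$\operatorname{Sub}(\Psi)$ fails on a subprincipal semibicharacteristic
$\Gamma$, and that~\eqref{cond1} holds near $\Gamma$. If the sign change
is not of finite order, suppose also that~\eqref{cond2} holds near
$\Gamma$. Then $P$ is not microlocally solvable at $\Gamma$.
\end{thm}

In particular $P$ is not solvable at the projection of $\Gamma$ in $X$, by
\cite[Theorem~26.4.2]{Ho}. It is also assumed in~\cite{De17} that $\st$ is
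non-radial and that $P$ is of \emph{subprincipal type}: at the zeros of
$p_s$ on $\st$, the field $H_{p_s}$ is tangent to $\st$, and is nonzero and
non-radial modulo $TL$. Of this we need only what is already contained
in~\eqref{cond1} and Definition~\ref{bichar}.

\begin{rem}\label{liftrem}
An arc on which $p_s=0$ cannot be moved freely along the leaves. Take
$P=D_t+i\varphi(t)D_x$ in $\br^3_{t,x,y}$, with $m=2$, $p=0$ and
$\st=\{\eta=0\}$, where $\varphi=0$ on $[0,1]$ and $t\varphi(t)>0$
elsewhere. The curve $y=t$, $x=\tau=\eta=0$, $\xi=1$ follows $H_\tau$
modulo $TL$ and carries a sign change. But in the slab $|y-t|<1/4$ the
operator satisfies condition $(P)$, and it is solvable at compact subsets
of the slab by~\cite[Section~26.11]{Ho}.
\end{rem}

We shall use solvability through~\cite[Lemma~26.4.5]{Ho}, which says the
following. If $P$ is microlocally solvable at $\Gamma$ and $Y\Subset X$ is
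open with $\Gamma\subset T^*Y$, then there are an integer $\nu$ and a
properly supported pseudodifferential operator $W$ with
$\wf(W)\cap\Gamma=\emptyset$ such that
\begin{equation}\label{apriori}
\mn v_{(-N_0)}\le C\bigl(\mn{P^*v}_{(\nu)}+\mn v_{(-N_0-n)}
+\mn{Wv}_{(0)}\bigr),\qquad v\in C_0^\infty(Y).
\end{equation}
Here $\mn{\cdot}_{(s)}$ is the Sobolev norm, and we write $\mn{\cdot}$ when
$s=0$.

Below, $h>0$ is a small parameter. Constants implied by $\ls$, $\gs$ and
$O(\cdot)$ are independent of $h$. A function is $O(\mu)$ in $C^\infty$ if
it and each of its derivatives is uniformly $O(\mu)$. Vectors are measured
in the maximum norm.

\section{The normal form}

We use coordinates $z=(t,x,y)$, $\zeta=(\tau,\xi,\eta)$ in $T^*\br^n$, with
$t\in\br$, and put $w=(x,\xi)$. A \emph{finite crossing} of a real function
$f(t,w)$ is a point where $t\mapsto f(t,w)$ has a zero of finite order and
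changes sign from $+$ to $-$. Since we shall quantize semiclassically,
nothing in this section has to be homogeneous.

\begin{prop}\label{normal}
Under the hypotheses of Theorem~\ref{main}, let $V$ be a neighborhood of
$\Gamma$. There are an interval $I=[t_-,t_+]$, a canonical transformation
$\chi$ from a neighborhood of $K=I\times\{0\}\subset T^*\br^n$ into $V$,
and a smooth $c\ne0$, such that in the coordinates given by $\chi$
\begin{equation}\label{nf}
c\,\ol p=\w{B\eta,\eta},\qquad c\,\ol p_s=\tau+g+\w{A,\eta}.
\end{equation}
Here $g$, the vector $A$ and the symmetric matrix $B$ are smooth, and one
of the following holds near $K$.
\begin{itemize}
\item[(i)] $g=t^kg_1$ with $k$ odd, $g_1$ smooth, $\im g_1<0$, and
$t_-<0<t_+$.
\item[(ii)] There is a smooth real $f(t,w)$ without finite crossings such
that $f(t_-,0)>0>f(t_+,0)$ and
\begin{gather}
|g|+|\partial_{y,\tau,\eta}g|\ls|f|,\qquad f\im g\gs f^2,\label{gest}\\
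|A|+|B|\ls|f|^\varepsilon\qquad\text{when }w=\tau=\eta=0.\label{ABest}
\end{gather}
\end{itemize}
\end{prop}

\begin{proof}
Put $r=\ol{ap_s}$, and let $\gamma(t)$ be the parametrization of $\Gamma$
as an integral curve. Then $\im r(\gamma(t))$ is positive at some $t'$ and
negative later. Let $t_2$ be the infimum of the $t>t'$ where it is
negative, and $t_1$ the supremum of the $t<t_2$ where it is positive. Then
$r=0$ on $\Gamma_0=\gamma([t_1,t_2])$. If the sign change is of finite
order, we choose $t'$ so that $\Gamma_0$ is the point where it occurs. The
curve $\gamma$ is injective near $[t_1,t_2]$, since otherwise it would be
periodic with $r=0$ on it. We may assume that $0\in[t_1,t_2]$, and we work
near $\Gamma_0$.

\emph{Coordinates.} Define $\tau$ on $\st$ by extending $\re r|_S$ as a
constant along the leaves, and extend $\tau$ smoothly off $\st$. Then
$H_\tau$ is tangent to $\st$, and $H_\tau-\dot\gamma\in TL$ on $\Gamma$. By
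adding to $\tau$ a function vanishing on $\st$ we arrange that
$H_\tau=\dot\gamma$ on $\Gamma$. Solve $H_\tau t=1$ with $t=0$ on a
hypersurface through $\gamma(0)$ which is transversal to $\Gamma$ and meets
$\st$ in a union of leaves. The flow of $H_\tau$ maps leaves to leaves, so
$t$ is constant on them, and $H_t$ is tangent to $\st$ too. Let
$Z=\{t=\tau=0\}$. The commuting flows of $H_\tau$ and $H_t$ identify a
neighborhood of $\Gamma_0$ symplectically with an open set in
$T^*\br\times Z$, in such a way that $\st$ becomes
$T^*\br\times(\st\cap Z)$. Darboux' theorem for the involutive submanifold
$\st\cap Z$ of $Z$ now gives symplectic coordinates near $\Gamma_0$ in
which
\[
\st=\{\eta=0\},\qquad\gamma(t)=(t,0,\dots,0).
\]
The section $S$ is a graph $y=y_S(t,w,\tau)$, with $y_S(t,0,0)=0$.

\emph{Division.} By Taylor's formula
\[
r=r_0(t,w,y)+e\tau+\w{A_0,\eta},\qquad r_0=r|_{\tau=\eta=0},
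\]
with smooth $e$ and $A_0$. At $\Gamma_0$ the form $d\re r-d\tau$ vanishes
on $TS$ by construction and on $TL$ by~\eqref{cond1}. Hence $\re e=1$ on
$\Gamma_0$. We obtain~\eqref{nf} with $c=\ol a/e$, $g=r_0/e$ and $A=A_0/e$.

Since $\re r=\tau$ on $S$, we have $r_0(t,w,y_S(t,w,0))=if(t,w)$ with $f$
real, and $f(t,0)=\im r(\gamma(t))$. By~\eqref{cond1} we have
$|\partial_yr_0|\ls|r_0|$, so Gronwall's inequality gives
\[
|r_0-if|\ls|y-y_S(t,w,0)|\,|f|.
\]
As $\im(i/e)=\re e/|e|^2>0$, this proves~\eqref{gest} in a small product
neighborhood of $\Gamma_0$ contained in $V$. We fix such a neighborhood and
distinguish two cases.

\emph{Suppose that $f$ has a finite crossing there.} Choose one, at
$(t^*,w^*)$, of least order $k$. Then $k$ is odd and $\partial_t^kf<0$
nearby. For $w$ close to $w^*$, the function $f(\cdot,w)$ still changes
sign from $+$ to $-$ near $t^*$. It does so at a zero of order at most $k$,
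hence exactly $k$. This must be the unique nearby zero $\theta(w)$ of
$\partial_t^{k-1}f(\cdot,w)$, which is smooth in $w$. Thus $f$ is
$(t-\theta(w))^k$ times a smooth negative function, and~\eqref{gest} gives
$g=(t-\theta(w))^kg_1$ with $\im g_1<0$. The time one flow of
$H_{\tau\theta(w)}$ preserves $\tau,\theta,y,\eta$, adds $\theta$ to $t$,
and fixes $w$ when $\tau=0$. Composing with it and translating $w^*$ to
$0$, we obtain (i) with a short interval~$I$.

\emph{Suppose that $f$ has no finite crossing there.} Then the sign change
on $\Gamma$ is not of finite order, so~\eqref{cond2} holds. A point of
$\st$ near $\Gamma_0$ has distance $O(|p_s|)$ to the hypersurface
in~\eqref{cond2}, and the left side of~\eqref{cond2} is Lipschitz
continuous. So the inequality holds on all of $\st$ near $\Gamma_0$. It
persists when $p_s$ is replaced by $r_1=c\,\ol p_s$, because
$dr_1=c\,d\ol p_s+O(|p_s|)$. When $\tau=\eta=0$ we find
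from~\eqref{gest} that $|r_1|\ls|f|$, and that the coefficient of
$d\tau\wedge d\eta_j$ in $dr_1\wedge d\ol r_1$ is $-2i\im A_j+O(|f|)$.
Therefore
\begin{equation}\label{imA}
|\im A|+|B|\ls|f|^\varepsilon\qquad\text{when }\tau=\eta=0.
\end{equation}

It remains to remove $\alpha(t,y)=\re A|_{w=\tau=\eta=0}$. If $t_1<t_2$,
then $H_{\re r}=\dot\gamma=\partial_t$ on $\Gamma_0$, so
$\re(eA)=\partial_\eta\re r=0$ there. Since $A$ is real and $\re e=1$ on
$\Gamma_0$, this means that $\alpha(t,0)=0$ on $[t_1,t_2]$. Hence, whether
or not $t_1<t_2$, we can solve
\[
\partial_ty'+\w{\alpha,\partial_y}y'=0,\qquad y'(0,y)=y,
\]
near $[t_1,t_2]\times\{0\}$, and $y'=0$ on this segment. The change of
variables $(t,x,y)\mapsto(t,x,y')$ induces a canonical transformation which
keeps $(t,w)$ and acts linearly on $\eta$, and the new variable dual to $t$
is $\tau+\w{\alpha,\eta}$. It preserves~\eqref{nf} and~\eqref{gest}, and up
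to an invertible matrix it replaces $A$ by $A-\alpha$. So~\eqref{imA}
gives~\eqref{ABest}. Finally, by the definition of $t_1$ and $t_2$, there
are $t_-<t_1$ and $t_+>t_2$ arbitrarily close to them with
$f(t_-,0)>0>f(t_+,0)$.
\end{proof}

\begin{rem}
The dependence of $g$ on $y$ has to be allowed. Lemma~2.1 of~\cite{De17}
asserts that~\eqref{cond1} makes $p_s$ independent of $y$ after
multiplication by a smooth nonvanishing factor, but this can fail. Near
$\xi=1$ the symbol $p_s=\tau+it\xi\exp y$ satisfies~\eqref{cond1}, whereas
$p_s/(p_s|_{y=0})$ equals $1$ for $t=0$ and $\exp y$ for $\tau=0$, and so
has no continuous extension. The present proof covers such symbols.
\end{rem}

We now quantize $\chi$. Let $\op_h(b)$ denote the Weyl quantization of
$b(z,h\zeta)$, and put $\op=\op_1$. Take $V\Subset T^*Y\setminus0$, and
restrict $\chi$ to a convex neighborhood of $K$. We use the following
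standard facts, see~\cite[Chapter~11]{Zw} and~\cite[Chapter~8]{GS}. There
are semiclassical Fourier integral operators
$U\colon L^2(\br^n)\to C_0^\infty(Y)$ and $U'$, compactly microlocalized on
the graphs of $\chi$ and $\chi^{-1}$ and uniformly bounded in $L^2$, which
are inverse to each other microlocally near $K$ and $\chi(K)$. (On a convex
set there is no obstruction from actions or Maslov indices;
cf.~\cite[Section~2]{HS}.) By Egorov's theorem, if $Q$ is a semiclassical
pseudodifferential operator, then so is $U'QU$, and its principal symbol is
$\sigma(Q)\circ\chi$ near $K$. This applies to $h^mP^*$, which in $V$ is a
semiclassical operator with principal symbol $\ol p$ and subprincipal
symbol $\ol p_s$. We cut off $c$ outside a neighborhood of $K$.

\begin{lem}\label{quant}
We have $\op_h(c)\,U'h^mP^*U=\op_h(q)$, where $q$ is bounded in
$C^\infty(\br^{2n})$ and
\begin{equation}\label{qform}
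q=\w{B\eta,\eta}+h\bigl(\tau+g+\w{A,\eta}\bigr)+h^2R
\qquad\text{near }K,
\end{equation}
with $R$ bounded in $C^\infty$. The vector $A$ may differ from the one
in~\eqref{nf}, but~\eqref{ABest} remains true in case {\rm(ii)}.
\end{lem}

\begin{proof}
Call a function negligible if it has the form $\w{A_1,\eta}$ with
$|A_1|\ls|B|$ when $\eta=0$. Microlocally near $\chi(K)$ we can write
\[
h^mP^*=\sum_{j,l}Q_jQ_{jl}Q_l+hP_1,
\]
where $Q_j$ and $Q_{jl}$ have principal symbols $\eta_j$ and $B_{jl}/c$.
For any operators with these principal symbols, the subprincipal symbol of
the sum is negligible, because the Poisson brackets in the product formula
cancel by the symmetry of $B$. This applies both before and after
conjugation by $U$. By Egorov's theorem for $P_1$, the subprincipal symbol
of $U'h^mP^*U$ is therefore $\ol p_s$ plus a negligible function. The factor
$\op_h(c)$ multiplies it by $c$ and adds $\{c,\ol p\}/2i$, which is also
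negligible.
\end{proof}

\section{The Change of Sign}

In this section we find a segment on which the symbol can be frozen. The
tool is the following interpolation inequality. When no set $E$ is
mentioned, we apply it with $E=Q$.

\begin{lem}\label{remez}
Let $Q\subset\br^d$ be a closed cube of side $\varrho$, and let $E\subset Q$
be closed with $|E|\ge\mu|Q|$, $\mu>0$. If $u\in C^\infty(Q)$, $N\ge1$ and
$|\alpha|\le N$, then
\[
\varrho^{|\alpha|}\sup_Q|\partial^\alpha u|\le C_{N,d}\,\mu^{1-N}
\Bigl(\sup_E|u|+\varrho^N\sup_Q|u^{(N)}|\Bigr).
\]
\end{lem}

\begin{proof}
We may take $\varrho=1$. By Taylor's formula we may assume that $u$ is a
polynomial of degree less than $N$, and by the equivalence of norms on
such polynomials that $\alpha=0$. Let $|u|$ attain its maximum over $Q$ at
$z_0$. Polar coordinates at $z_0$ show that some line through $z_0$ meets
$E$ in a set of length $\gs\mu$. This set contains $N$ points at mutual
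distances $\gs\mu$. Lagrange interpolation at these points gives
$|u(z_0)|\ls\mu^{1-N}\sup_E|u|$.
\end{proof}

From now on we write
\[
\ell=h^\delta,\qquad\text{with a fixed }0<\delta\le1/21 .
\]

\begin{lem}\label{select}
Let $f(t,w)$ be smooth, real and without finite crossings near
$I\times\{0\}$, with $f(t_-,0)>0>f(t_+,0)$. For small $h$ there are an
interval $J=[s_-,s_+]\subset I$ and a point $w_0$ with $|w_0|\le h^{1/3}$
such that
\begin{equation}\label{tube}
|f(t,w)|\ls h\ell^{-6}\qquad\text{for }t\in J,\ |w|\le2h^{1/3}.
\end{equation}
Moreover, $f(\cdot,w_0)\ge h\ell^{-2}/2$ on an initial subinterval of $J$,
and $f(\cdot,w_0)\le-h\ell^{-2}/2$ on a final one, both of length
$\gs\ell$.
\end{lem}

\begin{proof}
Put $\kappa=h\ell^{-2}$, and fix an integer $N>1/\delta$, so that
$\ell^N=o(\kappa)$. For $|w|\le h^{1/3}$, let $s_+(w)$ be the first point of
$I$ where $f(\cdot,w)=-\kappa$, and let $s_-(w)$ be the last point before
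it where $f(\cdot,w)=\kappa$. Then $|f(\cdot,w)|\le\kappa$ on
$J(w)=[s_-(w),s_+(w)]$.

If all zeros of $f(\cdot,w)$ in $J(w)$ had finite order, they would be
finite in number, and one of them would be a finite crossing. So there is a
zero of infinite order. Taylor's formula at this zero gives
$\kappa\ls|J(w)|^N$, uniformly in $w$. Hence $|J(w)|\ge3\ell$ for small $h$.

Let $J'(w)$ be the largest subinterval of $J(w)$ with endpoints in
$\ell\bz$. There are only $O(\ell^{-2})$ such subintervals of $I$. For one
of them, $J'$, the closure $E$ of $\{w:J'(w)=J'\}$ therefore has relative
measure $\gs\ell^{-2}$ in the cube $Q=\{|w|\le2h^{1/3}\}$. We have
$|f|\le\kappa$ on $J'\times E$. Lemma~\ref{remez} in the variable $w$, with
derivatives of order three, gives
\[
|f|\ls\ell^{-4}(\kappa+h)\ls h\ell^{-6}\qquad\text{on }J'\times Q.
\]

Choose $w_0$ with $J'(w_0)=J'$, and let $J=J(w_0)$. Every point of $J$ lies
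in a subinterval of length $2\ell$, at least half of which belongs to $J'$.
Lemma~\ref{remez} in the variable $t$, with derivatives of order $N$, now
gives~\eqref{tube}. Since $|f(\cdot,w_0)|\le\kappa$ on $J$, it also gives
$|\partial_tf(\cdot,w_0)|\ls\kappa/\ell$ on $J$. The last assertion
follows, because $f(s_\mp,w_0)=\pm\kappa$.
\end{proof}

\begin{prop}\label{freeze}
Let $q$ be as in Lemma~\ref{quant}. One can choose $\delta$ and, for small
$h$, a compact interval $J\subset I$ and a point $w_0$ with
$|w_0|\le h^{1/3}$, so that
\[
\beta(t)=h^{-2}q\big|_{w=w_0,\ y=\tau=\eta=0}
\]
has the following properties.
\begin{itemize}
\item[(a)] $|h^{-2}q-h^{-1}\tau-\beta(t)|\ls\ell/|J|$ in the box
\begin{equation}\label{box}
t\in J,\quad|w-w_0|\le h^{1/2},\quad|y|\le\ell^7,\quad
|\tau|\le h^{1/3},\quad|\eta|\le h\ell^{-7}.
\end{equation}
\item[(b)] $|\beta|\ls h^{-2/3}$ on $J$.
\item[(c)] If $F'=\im\beta$ and $\max_JF=0$, then $-F\gs1/\ell$ at both
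endpoints of $J$.
\end{itemize}
\end{prop}

\begin{proof}
Let $g_0(t)$ be the value of $g$ at $w=w_0$, $y=\tau=\eta=0$, so that
$\beta=g_0/h+O(1)$. The last four bounds in~\eqref{box} are at most
$\ell^7$. By~\eqref{qform}, the left side of (a) is therefore at most a
constant times
\begin{equation}\label{errors}
h^{-1}|g-g_0|+\ell^{-14}(|A|+|B|)+\ell^7 .
\end{equation}

In case (i) take $\delta=1/(15k+16)$, $J=[-\ell^{15},\ell^{15}]$ and $w_0=0$.
Then $|t|^k/h\le\ell^{-16}\le h^{-2/3}$ on $J$, which gives (b). The first
term in~\eqref{errors} is $O(\ell^{-9})$, so the sum is
$O(\ell^{-14})=O(\ell/|J|)$. This is (a). Since $k$ is odd and
$\im g_1<0$, we have
$F(0)-F(\pm\ell^{15})\gs\ell^{15(k+1)}/h=1/\ell$, which gives (c).

In case (ii) take $\delta=\varepsilon/45$, and take $J$ and $w_0$ from
Lemma~\ref{select}. By~\eqref{gest} and~\eqref{tube},
\[
|g|+|\partial_{y,\tau,\eta}g|\ls h\ell^{-6}
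\qquad\text{for }t\in J,\ |w|\le2h^{1/3}
\]
and small $y,\tau,\eta$. This gives (b). Lemma~\ref{remez} in $w$, with
$N=3$, gives $|\partial_wg|\ls h^{2/3}\ell^{-6}$ on the same set. In the
box~\eqref{box} we thus have
\[
h^{-1}|g-g_0|\ls\ell^{-6}(h^{1/6}+\ell^7)\ls\ell,
\]
while~\eqref{ABest} and~\eqref{tube} give
\[
|A|+|B|\ls|f(t,0)|^\varepsilon+h^{1/3}\ls h^{\varepsilon/3}=\ell^{15}.
\]
So~\eqref{errors} is $O(\ell)$, and (a) follows since $|J|\le|I|$. Finally,
by~\eqref{gest} and Lemma~\ref{select}, we have $\im\beta\gs\ell^{-2}$ on an
initial subinterval of $J$ and $-\im\beta\gs\ell^{-2}$ on a final one. Both
have length $\gs\ell$, which proves (c).
\end{proof}

\section{The Transport Equations}

The two cases can now be treated together. We say that a bounded family
$u_h\in L^2$ is \emph{concentrated on $K$} if
$\mn{\op_h(b)u_h}=O(h^\infty)$ for every $b$ which is bounded in $C^\infty$
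and vanishes in a fixed neighborhood of $K$.

\begin{prop}\label{quasi}
For every $M$ there is a family $u_h\in C_0^\infty(\br^n)$, concentrated on
$K$, with $\mn{u_h}=1$ and $\mn{\op_h(q)u_h}\ls h^M$.
\end{prop}

\begin{proof}
We begin with a form of Taylor's formula. Let $b(z,\zeta)$ be a symbol
whose derivatives of order $\ge N$ are $O(\mu)$ on $\br^{2n}$, and let
$b_N$ be its Taylor polynomial of degree $N-1$ in $\zeta$ at $\zeta=0$. Then
$\op(b_N)$ is a differential operator, and
\begin{equation}\label{taylor}
\mn{\op(b-b_N)u}\ls\mu\mn u_{(N)}.
\end{equation}
Indeed, $b-b_N$ is a sum of terms $s\,\zeta^\alpha$ with $|\alpha|=N$ and
$s=O(\mu)$ in $C^\infty$. The identity
$\op(s\zeta_j)=\op(s)D_j+\frac1{2i}\op(\partial_{z_j}s)$
reduces~\eqref{taylor} to the Calder\'on--Vaillancourt bound
$\mn{\op(s)}_{L^2\to L^2}\ls\mu$, see~\cite[Theorem~4.23]{Zw}.

\emph{Rescaling.} Write $w_0=(x_0,\xi_0)$ and
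\[
\wt b(z,\zeta)=b\bigl(h^{2/3}t,\ x_0+h^{1/2}x,\ \ell^7y;\
h^{1/3}\tau,\ \xi_0+h^{1/2}\xi,\ h\ell^{-7}\eta\bigr).
\]
Then $\op_h(b)T=T\op(\wt b)$, where
\[
Tu(z)=C_h\,e^{i\w{x,\xi_0}/h}\,
u\bigl(h^{-2/3}t,\ h^{-1/2}(x-x_0),\ \ell^{-7}y\bigr)
\]
and $C_h$ is chosen to make $T$ unitary. All six scale factors are at most
$\ell$. So if $b$ is bounded in $C^\infty$, then the derivatives of $\wt b$
of order $\ge N$ are $O(\ell^N)$.

The box~\eqref{box} becomes $\wt J\times[-1,1]^{2n-1}$, where
$\wt J=h^{-2/3}J$ has length $\Lambda\ls h^{-2/3}$. Define $G$ by
\[
h^{-4/3}\wt q=\tau+\beta_1(t)+G(z,\zeta),\qquad
\beta_1(t)=h^{2/3}\beta(h^{2/3}t).
\]
By Proposition~\ref{freeze}, $|G|\ls\ell/\Lambda$ and $|\beta_1|\ls1$ in the
box. Choose $t_0\in\wt J$ with $F(h^{2/3}t_0)=0$, and put
\[
\Phi(t)=-i\int_{t_0}^t\beta_1(s)\,ds .
\]
On $\wt J$ the function $\re\Phi(t)=F(h^{2/3}t)$ is nonpositive and has a
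bounded derivative. By (c), $-\re\Phi\gs1/\ell$ within distance $1$ of the
endpoints, and the distance from $t_0$ to the endpoints is $\gs1/\ell$. In
particular $\Lambda\ge1$.

For every $N\ge2$, the derivatives of $G$ and $\beta_1$ of order $\ge N$ are
$O(h^{-4/3}\ell^N)$ on $\br^{2n}$. This is $O(\ell/\Lambda)$ when $N$ is
large. Lemma~\ref{remez}, applied on unit cubes in the box, shows that
\begin{equation}\label{small}
G=O(\ell/\Lambda),\qquad\beta_1=O(1)\qquad
\text{in $C^\infty$ on the box.}
\end{equation}

\emph{The Neumann series.} Fix a large $N$, and let
$\Omega=\wt J\times[-1,1]^{n-1}$. By~\eqref{small}, the differential
operator
\[
\mathcal E=e^{-\Phi}\op(G_N)\,e^{\Phi}
\]
has coefficients which are $O(\ell/\Lambda)$ in $C^\infty(\Omega)$. Fix
$\phi\in C_0^\infty((-1,1)^{n-1})$, not identically zero, and solve the
transport equations $D_t\phi_{j+1}=-\mathcal E\phi_j$ by
\[
\phi_0=\phi(x,y),\qquad
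\phi_{j+1}=-i\int_{t_0}^t(\mathcal E\phi_j)(s,x,y)\,ds .
\]
An integration costs at most a factor $\Lambda$. Hence $\phi_j=O(\ell^j)$ in
$C^\infty(\Omega)$, and $\phi_j$ vanishes for $(x,y)\notin\supp\phi$. We
have
\begin{equation}\label{neumann}
(D_t+\mathcal E)(\phi_0+\dots+\phi_N)=\mathcal E\phi_N=O(\ell^N).
\end{equation}
Take $\psi\in C_0^\infty(\wt J)$, bounded in $C^\infty$ and equal to $1$
except within distance $1$ of the endpoints, and set
\[
u=\psi(t)\,e^{\Phi(t)}(\phi_0+\dots+\phi_N).
\]
This function is bounded in $C^\infty$ and supported in $\Omega$, so
$\mn u_{(j)}\ls h^{-1/3}$ for every $j$. For $|t-t_0|\le1$ we have
$|e^\Phi|\gs1$ and $u=e^\Phi(\phi+O(\ell))$, so $\mn u\gs1$.

Since $(D_t+\beta_1)e^\Phi=0$, the function $(D_t+\beta_1+\op(G))u$ is the
sum of three terms. The first, $\psi e^\Phi\mathcal E\phi_N$, comes
from~\eqref{neumann} and has norm $O(h^{-1/3}\ell^N)$. The second contains
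$\psi'e^\Phi$ and is $O(h^\infty)$. The third is $\op(G-G_N)u$, which has
norm $O(h^{-5/3}\ell^N)$ by~\eqref{taylor}. Thus $u_h=Tu/\mn u$ satisfies
\[
\mn{\op_h(q)u_h}\ls h^{-1/3}\ell^N\le h^M
\]
if $N$ is large enough.

Finally, let $b$ be bounded in $C^\infty$ and vanish near $K$. For small
$h$ the symbol $\wt b$ vanishes in the box, so $\op(\wt b_j)u=0$ for every
$j$. By~\eqref{taylor}, $\mn{\op_h(b)u_h}\ls h^{-1/3}\ell^j$ for every $j$.
So $u_h$ is concentrated on $K$.
\end{proof}

\section{The proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $P$ is microlocally solvable at $\Gamma$, so
that~\eqref{apriori} holds. Choose a neighborhood
$V\Subset T^*Y\setminus0$ of $\Gamma$ whose closure is disjoint from
$\wf(W)$, and apply Proposition~\ref{normal} and Lemma~\ref{quant}. Take
$u_h$ from Proposition~\ref{quasi} with $M=N_0+m+\nu+1$, and put
$v_h=Uu_h\in C_0^\infty(Y)$.

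The family $u_h$ is concentrated on $K$, and the operators $U$ and
$\op_h(c)U'$ are microlocally invertible near $K$ and $\chi(K)$,
respectively. Therefore
\[
1\ls\mn{v_h}\ls1,\qquad\mn{P^*v_h}\ls h^{M-m}.
\]
Both $v_h$ and $P^*v_h$ are microlocalized in the compact set
$\chi(K)\subset V$. Modulo terms that are $O(h^\infty)$ in $C^\infty$, their
frequencies are thus comparable to $1/h$, and $\mn{Wv_h}=O(h^\infty)$. It
follows that
\[
\mn{v_h}_{(-N_0)}\gs h^{N_0},\qquad
\mn{v_h}_{(-N_0-n)}\ls h^{N_0+n},\qquad
\mn{P^*v_h}_{(\nu)}\ls h^{N_0+1}.
\]
Now~\eqref{apriori} gives $h^{N_0}\ls h^{N_0+1}$, which is false for small
$h$.
\end{proof}

\begin{rem}\label{psirem}
Condition~\eqref{cond2} was used only to obtain the bound~\eqref{ABest} on
$A$ and $B$. The bound $|df|\ls|f|^\varepsilon$, which it also implies and
which is used in~\cite{De17}, played no role. Now regard an arbitrary
$P\in\Psi^m_{cl}(X)$ as an operator of order $m+1$ with principal symbol
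zero, and take $\st=T^*X\setminus0$. Then there are no variables
$(y,\eta)$, so $A$ and $B$ are absent and~\eqref{cond1} is empty. The proof
shows, without~\eqref{cond2}, that $P$ is not microlocally solvable at any
semibicharacteristic on which $(\Psi)$ fails. This gives the theorem of
Moyer and H\"ormander.
\end{rem}

\end{document}
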